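# Semantic Treewidth and the Polynomial-Time Evaluation of Conjunctive Regular Path Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Unions of conjunctive two-way regular path queries (UC2RPQs) form the navigational core of graph query languages. Their evaluation is NP-complete, but it is fixed-parameter tractable for queries that are equivalent to one of bounded treewidth. Whether such queries can be evaluated in polynomial time, as in the case of conjunctive queries, has been open since 2013.

We show that the problem is NP-complete. This holds already for a one-letter alphabet, a fixed database, and queries that are each equivalent to a path of length three or four. We then locate the source of the hardness. We introduce *disjunctive width* and prove, assuming FPT ≠ W[1], that it characterizes the query shapes for which bounded semantic treewidth does give polynomial time. We also obtain a PTIME/NP-complete dichotomy in terms of the regular languages that a query may use. In both classifications, the existential pebble game solves every tractable case.

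## 1 Introduction

A query can be much simpler than it looks. A conjunctive query (CQ) of large treewidth may be equivalent to one of small treewidth, in which case we say that it has small *semantic treewidth*. Dalmau, Kolaitis and Vardi [2002] showed that this suffices for evaluation in polynomial time. Their algorithm, the existential pebble game, never has to find the simpler query. Grohe [2007] proved that, for bounded arity and assuming FPT ≠ W[1], no other recursively enumerable class of CQs is tractable.

In graph databases, the role of CQs is played by UC2RPQs, whose atoms ask for walks labelled by words of a regular language. Barceló, Romero and Vardi [2013] proved that evaluating semantically acyclic UC2RPQs is fixed-parameter tractable in the size of the query. They left open whether it is in polynomial time, and whether pebble games extend to this setting.

> **Research Challenge:** Can UC2RPQs of bounded semantic treewidth be evaluated in polynomial time?

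The upper bounds have since improved in several steps. Romero, Barceló and Vardi [2017] extended fixed-parameter tractability to every fixed semantic treewidth $k$. They obtained polynomial time under a stronger hypothesis, in which the equivalence is witnessed by homomorphisms between the queries. Figueira and Morvan [2025] showed that semantic treewidth is decidable and reduced the exponent of the database size to $k+1$. Feier, Gogacz and Murlak [2024] improved the dependence on the query in that algorithm from doubly to singly exponential.

We show that the answer to the challenge is negative unless PTIME = NP.

> **Main Result 1:** Evaluating semantically acyclic UC2RPQs is NP-complete. It is NP-hard even to tell queries equivalent to the path of length three from queries equivalent to the path of length four.

Under the Exponential Time Hypothesis, an exponential dependence on the query is therefore necessary. Moreover, every nontrivial problem in NP is equivalent to the evaluation of some class of semantically acyclic queries. So there is no dichotomy for arbitrary classes, and no semantic criterion for polynomial time, unless PTIME = NP.

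This leaves the question of what separates path queries from CQs. Recursion is not responsible, since our hardness result holds for finite languages. What matters is whether an atom forces a choice between incompatible words. We call such atoms *disjunctive*. The *disjunctive width* of a query measures how well these atoms are connected to each other, and ignores the treewidth of the remaining parts. The *shape* of a query consists of its graph together with the edges that may be disjunctive.

> **Main Result 2:** Assuming FPT ≠ W[1], queries of bounded semantic treewidth with shapes from a recursively enumerable class can be evaluated in polynomial time if and only if these shapes have bounded disjunctive width.

Section 2 fixes notation and states the known results that we use. Section 3 starts with an example and then proves the two main results. Section 4 gives a second dichotomy, which restricts languages in place of shapes. Section 5 lists open questions, and Appendix A contains the reduction needed for Section 4.

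## 2 Preliminaries

### 2.1 Complexity Assumptions

The Clique problem asks whether a simple graph $F$ has a clique on $n$ vertices. Unless FPT = W[1], it has no algorithm with running time $f(n)\cdot\mathrm{poly}(|F|)$ for a computable $f$ [Downey and Fellows, 1995]. By the Sparsification Lemma, the Exponential Time Hypothesis (ETH) implies that 3-SAT with $m$ clauses cannot be solved in time $2^{o(m)}$ [Impagliazzo et al., 2001].

### 2.2 Graph Databases and Path Queries

A *database* is a finite directed graph whose edges are labelled by letters. Loops and parallel edges are allowed. We write $G\to G'$ if there is a label-preserving homomorphism. A walk may traverse an $a$-edge backwards, and then it reads the *inverse* $a^-$. For a language $L$ over letters and inverses, $L(G)$ is the set of pairs of nodes joined by a walk that spells a word of $L$. We identify a word with its singleton language. The language $L^{-1}$ arises from $L$ by reversing all words and inverting all symbols.

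A *C2RPQ* $\gamma$ is a conjunction of *atoms* $x\xrightarrow{L}y$, where $L$ is given by a regular expression or an automaton. We exclude the languages $\emptyset$ and $\{\varepsilon\}$: the first makes $\gamma$ false, and the second merely identifies two variables. A *match* of $\gamma$ in $G$ is a map $h$ from variables to nodes with $(h(x),h(y))\in L(G)$ for every atom. We write $G\models\gamma$ if a match exists.

A *CRPQ* is a C2RPQ without inverses, and a *UC2RPQ* is a finite disjunction of C2RPQs. Two queries are *equivalent*, written $\Gamma\equiv\Gamma'$, if they hold in the same databases. If $G\models\Gamma$ and $G\to G'$, then $G'\models\Gamma$. We consider Boolean queries only. An answer tuple can be tested by adding loops with fresh labels to the free variables and to the corresponding nodes.

A *CQ* has a single letter on every atom. We identify a database $B$ with the CQ whose atoms are its edges, so $G\models B$ means $B\to G$. The directed path of $a$-edges on the nodes $0,\dots,t$ is denoted by $P_t$.

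For a word $w$, let $\mathrm{Path}(w)$ be the database consisting of a path that spells $w$ from its start to its end. An *expansion* of $\gamma$ is obtained by choosing a word $w\in L$ for each atom $x\xrightarrow{L}y$ and replacing the atom by a fresh copy of $\mathrm{Path}(w)$ from $x$ to $y$. If $w=\varepsilon$, this identifies $x$ and $y$. We have $G\models\gamma$ if and only if some expansion of $\gamma$ maps to $G$.

### 2.3 Decompositions and Pebble Games

A *tree decomposition* of a multigraph $H$ is a tree with a set of vertices, called a *bag*, at each node. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The width is the largest bag size minus one, and $tw(H)$ is the least possible width.

The graph $H(\gamma)$ of a C2RPQ has the variables as vertices and one edge per atom. The treewidth of a UC2RPQ is the maximum of $tw(H(\gamma))$ over its disjuncts $\gamma$. As usual, *acyclic* means treewidth at most one, so loops and parallel edges are permitted. Expansions arise by contracting and subdividing edges. Hence, for $k\ge2$, the expansions of a query of treewidth at most $k$ have treewidth at most $k$.

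The *semantic treewidth* of $\Gamma$ is the least treewidth of a UC2RPQ equivalent to $\Gamma$. For $k\ge 1$ and a class $\mathcal C$ of UC2RPQs, we study the following promise problem. We omit $\mathcal C$ when it is the class of all UC2RPQs.

> **$\mathrm{Eval}_k(\mathcal C)$**
>
> *Instance:* A database $G$ and a query $\Gamma\in\mathcal C$ of semantic treewidth at most $k$.
>
> *Question:* Does $G\models\Gamma$ hold?

The alphabet is part of the input unless stated otherwise. The problem is in NP, since a match can be guessed and checked.

We need a version of treewidth that is focused on a set $S\subseteq V(H)$ [Hodor et al., 2024]. A tree decomposition of $(H,S)$ is a tree decomposition of an induced subgraph $H[X]$, with $S\subseteq X$, such that for every component $C$ of $H-X$ the neighbourhood $N(C)$ lies in one bag. The least width of such a decomposition is $tw(H,S)$. It is monotone in $S$ and at most $tw(H)$.

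An *$S$-rooted $n$-grid* in $H$ is a family of disjoint nonempty connected sets $X_{ij}\subseteq V(H)$, for $i,j\in[n]$, such that

1. an edge joins $X_{ij}$ and $X_{i'j'}$ whenever $|i-i'|+|j-j'|=1$, and
2. every set $X_{1j}$ meets $S$.

**Proposition 1** ([Hodor et al., 2024], building on [Marx et al., 2017]). *There is a function $f$ such that $H$ has an $S$-rooted $n$-grid whenever $tw(H,S)>f(n)$.*

A *partial match* of $\gamma$ in $G$ is a partial map that satisfies all atoms whose variables are in its domain. An *$r$-strategy* for $(\gamma,G)$ is a nonempty family $\mathcal F$ of partial matches, each defined on at most $r$ variables, such that

1. $\mathcal F$ is closed under restriction, and
2. every member defined on fewer than $r$ variables extends within $\mathcal F$ to any further variable.

These are the winning strategies of Duplicator in the existential $r$-pebble game. For fixed $r$, their existence can be decided in polynomial time [Kolaitis and Vardi, 2000], after computing the relations $L(G)$.

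**Proposition 2** ([Dalmau et al., 2002]). *Let $T$, $E$ and $G$ be databases with $tw(T)\le k$ and $T\to E$. If $(E,G)$ has a $(k+1)$-strategy, then $T\to G$.*

## 3 Main Results

### 3.1 Conjunctive Queries vs. Path Queries

We begin with an example showing that a path query can be equivalent to a very simple CQ and still hide which one. Call a language $L\subseteq a^*\cup(a^-)^*$ *stretchable* if, for all $d\ge1$, $a^d\in L$ implies $a^{d+1}\in L$ and $(a^-)^d\in L$ implies $(a^-)^{d+1}\in L$.

**Lemma 1.** *Let $\gamma$ be a C2RPQ whose languages are all stretchable, and let $t\ge1$. If $P_t\models\gamma$ and $P_{t-1}\not\models\gamma$, then $\gamma\equiv P_t$.*

*Proof.* If $P_t\to G$, then $G\models\gamma$. Conversely, suppose that $\gamma$ has a match $h$ in $G$ but $P_t\not\to G$. For a node $v$, let $\lambda(v)\in\{0,\dots,t-1\}$ be the largest $d$ such that a walk spelling $a^d$ ends in $v$.

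Consider an atom $x\xrightarrow{L}y$. If it is witnessed by $a^d$ with $d\ge1$, then $d'=\lambda(h(y))-\lambda(h(x))\ge d$. Thus $a^{d'}\in L$, and this word leads from $\lambda(h(x))$ to $\lambda(h(y))$ in $P_{t-1}$. The case of $(a^-)^d$ is symmetric. If the witness is $\varepsilon$, then $\lambda(h(x))=\lambda(h(y))$. So $\lambda\circ h$ is a match in $P_{t-1}$, a contradiction. ∎

Now take a simple graph $F$ with at least one edge, and put

$$\gamma_F=\bigwedge_{xy\in E(F)} x\xrightarrow{\;a^+ + (a^-)^+\;}y .$$

A match in $P_t$ amounts to a proper colouring of $F$ with $t+1$ colours. Lemma 1 gives

$$\gamma_F\equiv P_{\chi(F)-1}.$$

This is a query version of the classical theorem relating colourings to longest paths in orientations [Roy, 1967; Gallai, 1968], and the map $\lambda$ comes from its proof. Every $\gamma_F$ is semantically acyclic. Yet $P_2\models\gamma_F$ holds exactly when $F$ is 3-colourable, so $\mathrm{Eval}_1$ is NP-hard.

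### 3.2 Semantically Acyclic Queries

The example uses inverses, and the length of the equivalent path is unbounded. Our first theorem removes both features. Let $J=\varepsilon+aa^+$. In a path $P_t$, the relation $J$ holds for $(i,j)$ exactly when $j=i$ or $j\ge i+2$.

**Theorem 1.** *Given a 3-CNF formula $\varphi$ with $m$ clauses, one can compute in polynomial time a CRPQ $\gamma_\varphi$ with $O(m)$ atoms, each labelled $a^*$, $a^+$ or $J$, such that $\gamma_\varphi\equiv P_3$ if $\varphi$ is satisfiable and $\gamma_\varphi\equiv P_4$ otherwise.*

*Proof.* We assume that $m\ge1$ and that each clause has exactly three literals, possibly repeated. Write $\bar\ell$ for the complement of a literal $\ell$. For each of the two literals $\ell$ of every variable of $\varphi$, take query variables $b_\ell,x_\ell,c_\ell$ and the atoms

$$b_\ell\xrightarrow{J}x_\ell\xrightarrow{J}c_\ell,\qquad b_\ell\xrightarrow{a^+}x_{\bar\ell}\xrightarrow{a^+}c_\ell. \tag{1}$$

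For each clause $\ell_1\vee\ell_2\vee\ell_3$, take a fresh variable $z$ and the atoms

$$z\xrightarrow{J}x_{\bar\ell_1},\qquad z\xrightarrow{a^*}x_{\ell_2},\qquad b_{\ell_3}\xrightarrow{a^*}z. \tag{2}$$

All three languages are stretchable. By Lemma 1, it suffices to show that $\gamma_\varphi$ fails in $P_2$, holds in $P_4$, and holds in $P_3$ if and only if $\varphi$ is satisfiable. We denote the image of a variable by the variable itself.

*The path $P_2$.* The $a^+$-atoms force $b_\ell=0$ and $x_\ell=1$ for all $\ell$. This violates $b_\ell\xrightarrow{J}x_\ell$.

*The path $P_4$.* Setting every $b_\ell$ to $0$, every $x_\ell$ and $z$ to $2$, and every $c_\ell$ to $4$ gives a match.

*The path $P_3$.* The $a^+$-atoms force $b_\ell\in\{0,1\}$, $x_\ell\in\{1,2\}$ and $c_\ell\in\{2,3\}$. The $J$-atoms in (1) leave two possibilities for $(b_\ell,x_\ell,c_\ell)$. We call $\ell$ *true* if this triple is $(0,2,2)$ and *false* if it is $(1,1,3)$. The condition $b_\ell<x_{\bar\ell}<c_\ell$ says that $x_{\bar\ell}=1$ in the first case and $x_{\bar\ell}=2$ in the second. So the matches of the atoms (1) correspond exactly to the truth assignments.

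Fix an assignment and consider (2). If $\ell_1$ is true, then $x_{\bar\ell_1}=1$, and $z=1$ satisfies all three atoms. If $\ell_1$ is false, the first atom says that $z\in\{0,2\}$. The value $z=2$ satisfies the other two atoms exactly when $\ell_2$ is true, and $z=0$ does so exactly when $\ell_3$ is true. Hence a suitable $z$ exists if and only if the clause is satisfied. ∎

The theorem also holds with finite languages. If we delete all words longer than four, the resulting query implies $\gamma_\varphi$ and has the same matches in $P_3$ and $P_4$. It is therefore equivalent to the same path.

Since $P_3\models\gamma_\varphi$ exactly when $\varphi$ is satisfiable, we obtain the following.

**Corollary 1.** *For every $k\ge1$, $\mathrm{Eval}_k$ is NP-complete, even for CRPQs over one letter and the fixed database $P_3$. Under ETH, it cannot be solved in time $2^{o(m)}\cdot\mathrm{poly}(|\Gamma|+|G|)$, where $m$ is the number of atoms.*

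Because only two paths occur in Theorem 1, we also know how the queries behave on all other databases.

**Corollary 2.** *Let $A$ be a language in NP such that $A$ and its complement are nonempty. There is a polynomial-time decidable class $\mathcal C_A$ of CRPQs, each equivalent to $P_3$ or $P_4$, such that $\mathrm{Eval}_1(\mathcal C_A)$ and $A$ are equivalent under polynomial-time many-one reductions.*

*Proof.* Take a reduction $s\mapsto\varphi_s$ from $A$ to 3-SAT. By appending satisfiable clauses on fresh variables whose signs encode $s$, we can ensure that $s$ can be read off the list of atoms of $\gamma_{\varphi_s}$. Let $\mathcal C_A$ consist of these queries. Membership is decided by reading off $s$ and recomputing the query.

The map $s\mapsto(P_3,\gamma_{\varphi_s})$ reduces $A$ to evaluation. Conversely, consider an instance $(G,\gamma_{\varphi_s})$. If $P_4\to G$, the answer is yes. If $P_3\not\to G$, it is no. Otherwise, the answer is yes exactly when $s\in A$. ∎

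Suppose that PTIME ≠ NP. By the theorem of Ladner [1975], some class $\mathcal C_A$ is neither tractable nor NP-complete. Furthermore, the tractable class $\{P_3,P_4\}$ and the NP-complete class $\mathcal C_{\mathrm{SAT}}$ contain the same queries up to equivalence. So no property invariant under equivalence can characterize polynomial time, in contrast to Grohe's theorem for CQs.

### 3.3 Disjunctive Width

We now determine when the pebble game does work. For words $w$ and $u$, write $w\rightsquigarrow u$ if some walk from the start to the end of $\mathrm{Path}(u)$ spells $w$. This is the familiar folding relation on two-way words. It is reflexive and transitive, and $w\rightsquigarrow u$ implies $u(G)\subseteq w(G)$ for every $G$.

**Definition 1.** A language $L$ is *directed* if for all $u,v\in L$ there is a $w\in L$ with $w\rightsquigarrow u$ and $w\rightsquigarrow v$. An atom is *disjunctive* if its language is not directed. The *disjunctive width* of a C2RPQ $\gamma$ is $dw(\gamma)=tw(H(\gamma),S)$, where $S$ is the set of variables that occur in disjunctive atoms. For a UC2RPQ we take the maximum over its disjuncts.

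Single words are directed. So are some infinite languages, such as $(aa^-)^+$, which expresses chains of co-authorship when $a$ links authors to papers. A language without inverses is not directed once it has two words.

A *shape* is a pair $(H,D)$ of a connected multigraph $H$ and a set $D$ of *marked* edges. Its disjunctive width is $tw(H,V(D))$, where $V(D)$ is the set of ends of marked edges. A C2RPQ *has shape* $(H,D)$ if its graph is $H$, up to renaming, and all its disjunctive atoms lie on marked edges.

For a class $\mathcal S$ of shapes, let $Q[\mathcal S]$ be the class of UC2RPQs in which every connected component of every disjunct is acyclic or has a shape in $\mathcal S$. We leave acyclic components unrestricted because they can be evaluated directly.

**Theorem 2.** *Let $k\ge1$ and let $\mathcal S$ be a recursively enumerable class of shapes. If $\mathcal S$ has bounded disjunctive width, then $\mathrm{Eval}_k(Q[\mathcal S])$ is in PTIME. Otherwise it is not in PTIME, unless FPT = W[1].*

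We prove two lemmas for each direction. The first says that on any given database, a directed language acts like a single word.

**Lemma 2.** *Let $L\notin\{\emptyset,\{\varepsilon\}\}$ be directed and let $G$ be a database. There is a nonempty word $w\in L$ with $w(G)=L(G)$.*

*Proof.* Choose a witnessing word of $L$ for each of the finitely many pairs in $L(G)$. By directedness and transitivity, some $w\in L$ satisfies $w\rightsquigarrow u$ for all chosen words $u$. Then $w(G)=L(G)$.

It remains to see that $\varepsilon\notin L$. Otherwise, for any $u\in L$ there is a $w'$ with $w'\rightsquigarrow\varepsilon$ and $w'\rightsquigarrow u$. As $\mathrm{Path}(\varepsilon)$ has no edges, $w'=\varepsilon$, and this forces $u=\varepsilon$. So $L=\{\varepsilon\}$, which is excluded. ∎

A strategy for $(\gamma,G)$ may use different words for the same atom at different times, so it need not yield a strategy for any one expansion. This is why the argument of Dalmau et al. fails for path queries. Bounded disjunctive width allows all words to be fixed in advance.

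**Lemma 3.** *Let $k\ge2$, $d\ge0$ and $r=d+2k+3$. Suppose that $\Gamma$ has semantic treewidth at most $k$ and $dw(\Gamma)\le d$. Then $G\models\Gamma$ if and only if $(\gamma,G)$ has an $r$-strategy for some disjunct $\gamma$ of $\Gamma$.*

*Proof.* The restrictions of a match to at most $r$ variables form an $r$-strategy. For the converse, let $\mathcal F$ be an $r$-strategy for $(\gamma,G)$ and let $H=H(\gamma)$. Fix a set $X$ and a tree decomposition of $H[X]$ that witness $dw(\gamma)\le d$.

*Step 1: fixing the variables in $X$.* Root the decomposition. Extend the empty map within $\mathcal F$ to the root bag. For every other bag, in top-down order, restrict the map chosen for its parent to the intersection of the two bags, and extend it within $\mathcal F$ to the whole bag. The bags containing a variable are connected, so these maps agree. Their union is a map $h$ on $X$ whose restriction to any bag lies in $\mathcal F$.

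*Step 2: choosing an expansion.* Consider an atom $e=(x\xrightarrow{L}y)$. If $x,y\in X$, they share a bag, so we can choose $w_e\in L$ with $(h(x),h(y))\in w_e(G)$. Otherwise $L$ is directed, and Lemma 2 gives a nonempty $w_e\in L$ with $w_e(G)=L(G)$.

Let $E$ be the expansion given by these words. It identifies only variables of $X$ that have the same image under $h$. For each atom $e$ and each pair in $w_e(G)$, fix a walk in $G$ that joins the pair and spells $w_e$.

*Step 3: a strategy for $(E,G)$.* Call a partial map $g$ on the variables *good* if it extends $h$ and, for every component $C$ of $H-X$, its restriction to $C\cup N(C)$ lies in $\mathcal F$. Good maps have the following properties.

- The map $h$ is good, because each $N(C)$ lies in a bag.
- Removing variables outside $X$ from the domain preserves goodness.
- A good map with at most $2k+1$ variables outside $X$ has a good extension to any further variable. Indeed, its restriction to $C\cup N(C)$ has at most $(2k+1)+(d+1)<r$ variables.
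- If a good map $g$ is defined on both variables $x,y$ of an atom $e$, then $(g(x),g(y))\in w_e(G)$. For $x,y\in X$ this is the choice of $w_e$. Otherwise both variables lie in some $C\cup N(C)$, and $w_e(G)=L(G)$.

A good map $g$ induces a partial map $\hat g$ from $E$ to $G$. On variables it agrees with $g$. If $g$ is defined on both variables $x,y$ of an atom $e$, then $\hat g$ sends the inner nodes of the path of $e$ along the walk fixed for $(g(x),g(y))$. Any edge of $E$ with both ends in the domain of $\hat g$ lies on the path of such an atom. So $\hat g$ is a partial match of $E$.

Let $\hat{\mathcal F}$ consist of all restrictions of maps $\hat g$ to at most $k+1$ nodes. This family is nonempty and closed under restriction. Suppose that $\hat g$ is defined on a set $Y$ of at most $k$ nodes, and let $v$ be another node. The image of each node is determined by the images of at most two variables. So we can restrict $g$ to $X$ and at most $2k$ further variables without changing $\hat g$ on $Y$. We then extend $g$ to the at most two variables needed for $v$. Hence $\hat{\mathcal F}$ is a $(k+1)$-strategy for $(E,G)$.

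*Step 4: using the promise.* Let $\Gamma'\equiv\Gamma$ have treewidth at most $k$. Since $E\models\gamma$, we have $E\models\Gamma'$. So $T\to E$ for an expansion $T$ of some disjunct of $\Gamma'$, and $tw(T)\le k$. Proposition 2 gives $T\to G$. Thus $G\models\Gamma'$, and so $G\models\Gamma$. ∎

The resulting algorithm needs neither $\Gamma'$ nor a decomposition, and it does not have to recognize directed languages.

For the lower bound, the difficulty is that the promise must hold on both yes-instances and no-instances. The next lemma achieves this, for a different reason in each case.

**Lemma 4.** *Let $\gamma$ be a C2RPQ, $B$ an acyclic database, and $\Delta$ an acyclic UC2RPQ with $B\not\models\Delta$. Let $\Gamma=(\gamma\wedge B)\vee\Delta$, where $\gamma$ and $B$ have disjoint variables.*

1. *If $B\models\gamma$, then $\Gamma\equiv B\vee\Delta$ and $B\models\Gamma$.*
2. *If $\gamma$ implies $\Delta$, then $\Gamma\equiv\Delta$ and $B\not\models\Gamma$.*

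*In both cases, $\Gamma$ is semantically acyclic.*

*Proof.* In the first case, $B\to G$ implies $G\models\gamma$, so $\gamma\wedge B\equiv B$. In the second case, the first disjunct of $\Gamma$ implies $\Delta$ and can be dropped. ∎

We will let $\Delta$ detect invalid choices of words. Such error-detecting queries are standard in lower bounds for containment [Calvanese et al., 2000; Figueira et al., 2020]. We also use the encoding of cliques in grids due to Grohe, Schwentick and Segoufin [2001]. The additional work is to realize this encoding in an acyclic database, with choices made only on marked edges.

**Lemma 5.** *Suppose we are given a shape $(H,D)$, a $V(D)$-rooted $n$-grid in $H$ with $n\ge2$, and a simple graph $F$ with at least one edge. In polynomial time, one can compute a CRPQ $\gamma$ of shape $(H,D)$, an acyclic database $B$, and a query $\Delta$ with one atom such that*

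1. *$B\not\models\Delta$,*
2. *if $F$ has an $n$-clique, then $B\models\gamma$, and*
3. *if $F$ has no $n$-clique, then $\gamma$ implies $\Delta$.*

*Proof.* Orient the edges of $H$ arbitrarily. Call $\bigcup_j X_{ij}$ *row* $i$ and $\bigcup_i X_{ij}$ *column* $j$. Rows and columns are connected. For each $j$, choose a root $r_j\in X_{1j}\cap V(D)$.

*States.* For $x\in X_{ij}$, let $\Lambda_x$ be the set of triples $(x,p,q)$ with $p,q\in V(F)$, where $p=q$ if $i=j$, and $p,q$ are adjacent if $i\ne j$. For $x$ outside the grid, let $\Lambda_x=\{(x,*,*)\}$. We call all these triples *states*.

For an edge $e$ from $x$ to $y$, let $R_e\subseteq\Lambda_x\times\Lambda_y$ consist of the pairs $((x,p,q),(y,p',q'))$ such that $p=p'$ if $x,y$ share a row, and $q=q'$ if $x,y$ share a column. For a loop $e$, this is the identity on $\Lambda_x$.

*The database.* The nodes of $B$ are the states and one further node $o$. For each vertex $x$ and each state $\lambda$, we use the following letters.

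- $t_x$ labels a loop at every state in $\Lambda_x$.
- $c_\lambda$ labels a loop at $\lambda$.
- $\mathsf{out}_\lambda$ labels a loop at every state, and an edge from $\lambda$ to $o$.
- $\mathsf{in}_\lambda$ labels a loop at every state, and an edge from $o$ to $\lambda$.

Apart from loops and parallel edges, $B$ is a star. So it is acyclic.

For an edge $e$ from $x$ to $y\ne x$, define the word

$$\rho_e=t_x\cdot\prod_{(\lambda,\mu)\in R_e}(\mathsf{out}_\lambda\,\mathsf{in}_\mu)\cdot t_y,$$

with the factors in any order. Read from a state, the factor $\mathsf{out}_\lambda\,\mathsf{in}_\mu$ can stay in place or move from $\lambda$ to $\mu$, and it can do nothing else. A walk spelling $\rho_e$ starts in $\Lambda_x$ and ends in the disjoint set $\Lambda_y$, and no factor moves a state of $\Lambda_y$. So the walk makes exactly one move, which may be any pair in $R_e$. Hence $\rho_e(B)=R_e$. For a loop $e$ at $x$, the same holds with $\rho_e=t_x$.

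*The queries.* Let $C_x=\{c_\lambda\mid\lambda\in\Lambda_x\}$. For each edge $e$ from $x$ to $y$, the query $\gamma$ has the atom $x\xrightarrow{L_e}y$, where

$$L_e=\begin{cases}C_x\,\rho_e\,C_y&\text{if } e\in D,\\ \rho_e&\text{otherwise.}\end{cases}$$

Unmarked edges carry single words, so $\gamma$ has shape $(H,D)$. In both cases, $L_e(B)=R_e$.

For $i\ne j$, fix a walk $W_{ij}$ in $H$, ignoring orientations, that consists of three parts. It runs from $r_i$ to $X_{ii}$ inside column $i$, then to $X_{ij}$ inside row $i$, and then to $r_j$ inside column $j$. Let $M_{ij}$ be the concatenation of the languages $L_e$ along $W_{ij}$, using $L_e^{-1}$ where $e$ is traversed backwards. Let $K$ be the union of the languages

$$(c_\lambda+c_\lambda^-)\;M_{ij}\;(c_\mu+c_\mu^-)$$

over all $i\ne j$ and all states $\lambda=(r_i,p,q)$ and $\mu=(r_j,p',q')$ such that $q$ and $q'$ are not adjacent in $F$. This includes the case $q=q'$. Let $\Delta$ be the atom $z\xrightarrow{K}z'$. All these objects can be written down in time polynomial in $|H|+|F|$.

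*Proof of (1).* A match of $\Delta$ in $B$ would give states $\lambda,\mu$ as above with $(\lambda,\mu)\in M_{ij}(B)$. So there would be a sequence of states along $W_{ij}$, from $\lambda$ to $\mu$, that respects the relations $R_e$.

Along the first part of the walk, the third component stays equal to $q$. In $X_{ii}$ the second component is therefore also $q$, and it stays so along the second part. In $X_{ij}$ the third component is then a neighbour of $q$, and it does not change along the last part. Hence $q'$ is adjacent to $q$, a contradiction.

*Proof of (2).* Let $q_1,\dots,q_n$ be a clique. Map each $x\in X_{ij}$ to $(x,q_i,q_j)$, and every other vertex to its only state. This map respects all relations $R_e$, so it is a match in $B$.

*Proof of (3).* Let $h$ be a match of $\gamma$ in an arbitrary database $G$. Each $r_j$ is an end of a marked edge. So $h(r_j)$ is incident with a $c_{\lambda_j}$-edge for some state $\lambda_j=(r_j,p_j,q_j)$. As $F$ has no $n$-clique, there are $i\ne j$ such that $q_i$ and $q_j$ are not adjacent. Composing the atoms along $W_{ij}$ shows that $(h(r_i),h(r_j))\in M_{ij}(G)$. Adding the $c_{\lambda_i}$-edge at the start and the $c_{\lambda_j}$-edge at the end gives a walk that spells a word of $K$. Thus $G\models\Delta$. ∎

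*Proof of Theorem 2.* Suppose that the shapes in $\mathcal S$ have disjunctive width at most $d$, where $d\ge1$. Decompositions of different components can be joined into one. So every query in $Q[\mathcal S]$ has disjunctive width at most $d$. Lemma 3, applied with $\max(k,2)$ in place of $k$, gives a polynomial-time algorithm.

Now suppose that the width is unbounded. Let $(F,n)$ be an instance of Clique, where we may assume that $n\ge2$ and that $F$ has an edge. Enumerate $\mathcal S$ until a shape $(H,D)$ with a $V(D)$-rooted $n$-grid appears, testing each shape by exhaustive search. This terminates by Proposition 1, and the time taken is a computable function of $n$.

Apply Lemma 5 and put $\Gamma=(\gamma\wedge B)\vee\Delta$. Then $\Gamma\in Q[\mathcal S]$. By Lemma 4, $\Gamma$ is semantically acyclic, and $B\models\Gamma$ if and only if $F$ has an $n$-clique. A polynomial-time algorithm for $\mathrm{Eval}_k(Q[\mathcal S])$ would thus solve Clique in time $f(n)\cdot\mathrm{poly}(|F|)$ for a computable $f$. ∎

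## 4 On the Role of the Regular Languages

Query languages often limit the regular expressions that may be used and leave the shape free. For a set $\mathcal L$ of regular languages, let $Q[\mathcal L]$ be the class of UC2RPQs in which every component that is not acyclic uses only single letters and languages from $\mathcal L$. Here directedness is exactly the condition for tractability.

**Theorem 3.** *Let $k\ge1$. If all languages in $\mathcal L$ are directed, then $\mathrm{Eval}_k(Q[\mathcal L])$ is in PTIME. Otherwise it is NP-complete, even for a fixed database.*

*If some $L\in\mathcal L$ has no inverses and at least two words, then hardness holds for queries in which every atom is labelled by $L$ or by a single letter.*

*Proof.* If all languages in $\mathcal L$ are directed, then disjunctive atoms occur only in acyclic components. The disjunctive width is then at most one, and Lemma 3 applies.

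Otherwise, some $L\in\mathcal L$ has words $u,v$ such that no $w\in L$ satisfies both $w\rightsquigarrow u$ and $w\rightsquigarrow v$. Appendix A uses these two words as truth values in a reduction from 3-SAT, which proves both hardness claims. ∎

**Simple regular expressions.** Figueira and Morvan [2025] show that semantic treewidth is much easier to decide when all expressions have the form $a^*$ or $a_1+\dots+a_n$. By Theorem 3, this restriction does not make evaluation tractable. Adding just $a^*$, or just $a+b$, to unions of CQs makes the semantically acyclic case NP-complete. By contrast, adding the recursive expression $(aa^-)^+$ preserves polynomial time.

## 5 Conclusion & Outlook

Bounded semantic treewidth makes UC2RPQ evaluation fixed-parameter tractable, but leaves it NP-complete. Polynomial time is recovered exactly for shapes of bounded disjunctive width, assuming FPT ≠ W[1], and exactly for directed languages, assuming PTIME ≠ NP.

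Two questions about these classifications remain. We do not know whether it is decidable if a given regular language with inverses is directed. Also, the lower bound in Theorem 2 uses an alphabet that grows with the input, whereas Theorems 1 and 3 use fixed alphabets. It would be interesting to know whether Theorem 2 holds for $k=1$ over a fixed alphabet.

## A Hardness Proof for Section 4

Fix $L\in\mathcal L$ and $u,v\in L$ such that no $w\in L$ satisfies both $w\rightsquigarrow u$ and $w\rightsquigarrow v$. Let $\Sigma$ be the set of letters that occur in $L$, possibly inverted, and let $\Sigma^\pm$ consist of these letters and their inverses. Let $\alpha_1,\alpha_2,\alpha_3,\beta,\nu,\sigma,\tau$ be fresh letters. We construct $B$, $\Delta$ and $\gamma$ for use in Lemma 4. Only $\gamma$ depends on the input formula.

**The database.** $B$ consists of five nodes $\top,\bot,1,2,3$, a copy of $\mathrm{Path}(u)$ from $s_u$ to $t_u$, and a copy of $\mathrm{Path}(v)$ from $s_v$ to $t_v$, all disjoint. We add the following edges.

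| Letter | Edges |
|---|---|
| $\alpha_i$ | $i\to i$, and $j\to\top$ for $j\in\{1,2,3\}\setminus\{i\}$ |
| $\beta$ | $1\to\top$, $2\to\top$, $3\to\top$, $\top\to\top$, $\top\to\bot$ |
| $\nu$ | $\top\to\bot$, $\bot\to\top$ |
| $\sigma$ | $\top\to s_u$, $\bot\to s_v$ |
| $\tau$ | $t_u\to t_u$, $t_v\to t_v$ |

Apart from loops and parallel edges, $B$ is a star with centre $\top$ and two paths attached. So it is acyclic. From node $i$, the word $\alpha_i\beta$ leads only to $\top$. From a node $j\in\{1,2,3\}\setminus\{i\}$, it leads to both $\top$ and $\bot$.

**The query $\Delta$.** For $\omega\in\{u,v\}$, let

$$N_\omega=\{w\tau\mid w\in(\Sigma^\pm)^*,\ w\not\rightsquigarrow\omega\}.$$

This language is regular, because $\mathrm{Path}(\omega)$ can be read as an automaton for the words $w$ with $w\rightsquigarrow\omega$. We use only two of its properties.

(a) If $w\in L$ and $w\not\rightsquigarrow\omega$, then $w\tau$ has a prefix in $N_\omega$.

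(b) No walk in $B$ that starts in $s_\omega$ spells a word of $N_\omega$.

Property (a) is immediate. For (b), a walk over $\Sigma^\pm$ from $s_\omega$ stays in $\mathrm{Path}(\omega)$, and it can continue with $\tau$ only at $t_\omega$.

Let $\Delta=\delta_1\vee\delta_2$, where

$$\delta_1=\big(z\xrightarrow{\nu}z'\big)\wedge\big(z\xrightarrow{\sigma N_v}x\big)\wedge\big(z'\xrightarrow{\sigma N_v}x'\big),\qquad
\delta_2=\bigwedge_{i=1}^3 y\xrightarrow{\alpha_i\beta\sigma N_u}x_i.$$

Both disjuncts are acyclic. A match of $\delta_1$ in $B$ would send $z$ or $z'$ to $\bot$. From there, $\sigma$ leads only to $s_v$, which contradicts (b). A match of $\delta_2$ would send $y$ to some $i\in\{1,2,3\}$. From there, $\alpha_i\beta\sigma$ leads only to $s_u$, which again contradicts (b). Hence $B\not\models\Delta$.

**The query $\gamma$.** Let $\varphi$ be a 3-CNF formula. For each of the two literals $\ell$ of every variable, $\gamma$ has the atoms

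$$z_\ell\xrightarrow{\nu}z_{\bar\ell},\qquad z_\ell\xrightarrow{\sigma}s_\ell\xrightarrow{L}t_\ell\xrightarrow{\tau}t_\ell.$$

For each clause $C=\ell_1\vee\ell_2\vee\ell_3$ and each $i\in\{1,2,3\}$, it has the atoms

$$y_C\xrightarrow{\alpha_i}y_{C,i}\xrightarrow{\beta}z_{\ell_i}.$$

*If $\varphi$ is satisfiable, then $B\models\gamma$.* Fix a satisfying assignment. Map $(z_\ell,s_\ell,t_\ell)$ to $(\top,s_u,t_u)$ if $\ell$ is true, and to $(\bot,s_v,t_v)$ otherwise. Map $y_C$ to an index $i$ such that $\ell_i$ is true. From node $i$, the word $\alpha_i\beta$ reaches $\top$, and for $j\ne i$ the word $\alpha_j\beta$ reaches both $\top$ and $\bot$. So the map extends to a match.

*If $\varphi$ is unsatisfiable, then $\gamma$ implies $\Delta$.* Take a match of $\gamma$ in any database $G$. Let $w_\ell\in L$ be a word that witnesses the atom $s_\ell\xrightarrow{L}t_\ell$. Call $\ell$ *selected* if $w_\ell\rightsquigarrow u$. By the choice of $u$ and $v$, a selected literal satisfies $w_\ell\not\rightsquigarrow v$.

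If two complementary literals are selected, then $G\models\delta_1$ by (a). If some clause has no selected literal, then $G\models\delta_2$ by (a). If neither happens, the selected literals are consistent and meet every clause, so $\varphi$ is satisfiable. Hence $G\models\Delta$.

The query $\Gamma=(\gamma\wedge B)\vee\Delta$ lies in $Q[\mathcal L]$ and can be computed in polynomial time. By Lemma 4, it is semantically acyclic, and $B\models\Gamma$ if and only if $\varphi$ is satisfiable. This proves NP-hardness for the fixed database $B$.

**Languages without inverses.** Suppose that $L\subseteq\Sigma^*$ has at least two words. For words without inverses, $w\rightsquigarrow\omega$ means $w=\omega$. So any two distinct words of $L$ can serve as $u$ and $v$. Replace $N_\omega$ by the finite language

$$\{w\tau\mid w\in\Sigma^*,\ |w|\le|\omega|,\ w\ne\omega\}\ \cup\ \Sigma^{|\omega|+1}.$$

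Property (a) holds by distinguishing whether $|w|\le|\omega|$. Property (b) holds because the walks from $s_\omega$ over $\Sigma$ spell only prefixes of $\omega$, and only $\omega$ itself reaches $t_\omega$. So the argument above is unchanged.

All languages in $\Delta$ are now finite and do not contain $\varepsilon$. We can therefore replace $\Delta$ by the union of the finitely many expansions of $\delta_1$ and $\delta_2$, which are acyclic CQs. Every atom of $\Gamma$ is then labelled by $L$ or by a single letter. ∎
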